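# A short proof that nearly geodesic surfaces become dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Assal and Lowe proved that nearly Fuchsian minimal surfaces in a finite-volume hyperbolic 3-manifold become dense in the Grassmann bundle. The known proofs rest on the theorems of Ratner–Shah and Mozes–Shah and on Seppi's curvature estimate. We give a short direct proof that uses none of these. The only dynamical inputs are the existence of minimal sets and the ergodicity of the frame flow.

## 1. Introduction

Let $G=\mathrm{PSL}_2(\mathbb C)$, and let $M=\Gamma\backslash\mathbb H^3$ be a hyperbolic 3-manifold of finite volume, with $\Gamma<G$. Write $\operatorname{Gr}M$ for its bundle of tangent 2-planes.

Surfaces in $M$ are closed, connected, immersed and $\pi_1$-injective. As in [AL], finite covers of a surface are not counted as new surfaces. A surface, or its group $\Delta<\Gamma$, is *$K$-quasifuchsian* if a $K$-quasiconformal homeomorphism of $\hat{\mathbb C}=\partial\mathbb H^3$ conjugates $\Delta$ to a Fuchsian group.

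**Theorem 1** ([AL, Theorem 1.1]). *For every nonempty open set $B\subset\operatorname{Gr}M$ there is $\epsilon>0$ such that all but finitely many $(1+\epsilon)$-quasifuchsian minimal surfaces in $M$ have a tangent plane in $B$. Those that do not are totally geodesic.*

### Previous work

Han [H] independently proved the density statement for closed $M$. Han and Jiang [HJ, Proposition 4.9] extended it to hypersurfaces of small curvature in all dimensions. The proofs in [AL] and [H] combine four ingredients:

1. the theorem of Ratner [R] and Shah [Sh] that geodesic planes are closed or dense;
2. the equidistribution theorem of Mozes and Shah [MS], which depends on Ratner's measure classification;
3. Seppi's estimate [Se] for the principal curvatures of minimal discs;
4. an isolation argument, showing that the surfaces cannot stay near finitely many totally geodesic ones.

### What is new

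We prove Theorem 1 without any of these four ingredients. We classify no orbit closures or invariant measures, and we use no nondivergence theorem or curvature estimate. There is no case distinction according to the number of totally geodesic surfaces in $M$. That distinct closed totally geodesic surfaces become dense, an input to the earlier proofs, comes out as a special case.

The idea is as follows. Normalize the limit sets of a sequence of distinct surfaces so that they converge to the real line. At most one of them can contain $\infty$ and lie in the strip $|\operatorname{Im}z|\le1$, so almost all of them leave the strip. Near the point where they first reach height $\pm s$, they look like a horizontal line. If the normalizing frame lies in a minimal set of the horocycle flow, these lines can all be carried back to that one frame. They then sweep out an open set, which forces density.

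Combining minimal sets with unipotent drift is Margulis's method [Mg]. It was applied to geodesic planes by Shah [Sh] and by McMullen, Mohammadi and Oh [MMO]. Those arguments must determine the structure of a minimal set, whereas we use only its existence. Lemma 3 is known (compare [MMO, §4]). Lemma 6 adapts the classical zooming argument showing that a quasifuchsian limit set with a tangent line is round. Circles arising as limits of limit sets were used by Calegari, Marques and Neves [CMN].

The proof occupies Sections 2–4. Section 5 contains two extensions that it does not need: manifolds of infinite volume, and surfaces with cusps.

## 2. Notation and standard facts

A *circle* is a round circle in $\hat{\mathbb C}$, and lines are circles through $\infty$. A *$K$-quasicircle* is the image of $\hat{\mathbb R}$ under a $K$-quasiconformal homeomorphism of $\hat{\mathbb C}$. Diameters and Hausdorff limits refer to the spherical metric. A sequence $(\Lambda_n)$ is *asymptotically round* if $\Lambda_n$ is a $K_n$-quasicircle and $K_n\to1$.

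**(Q) Compactness.** An asymptotically round sequence with diameters bounded away from $0$ has a subsequence converging to a circle. Along it, suitable parametrizations converge uniformly to a Möbius parametrization of that circle.

Indeed, precompose the quasiconformal maps with elements of $\mathrm{PGL}_2(\mathbb R)$ so that $0,1,\infty$ have uniformly separated images. A subsequence then converges uniformly to a $1$-quasiconformal homeomorphism, which is Möbius [LV, Chapter II, §5].

**(S) Surface groups.** The limit set $\Lambda$ of a $K$-quasifuchsian closed surface group $\Delta$ is a $K$-quasicircle, and $\Delta$ acts cocompactly on the convex hull $\operatorname{hull}\Lambda\subset\mathbb H^3$. The surface lifts to a disc *spanning* $\Lambda$: the lift extends continuously to the closed disc and maps its boundary homeomorphically onto $\Lambda$. If the surface is minimal, this disc lies in $\operatorname{hull}\Lambda$ by the maximum principle. See [Ma] and [An].

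**(H) Horoballs.** There is a $\Gamma$-invariant, locally finite family of disjoint closed horoballs, one at each parabolic fixed point. They fall into finitely many orbits, and $\Gamma$ acts cocompactly on the complement of their interiors. If $\infty$ is a parabolic point, its stabilizer is a lattice of translations of $\mathbb C$. See [Ma].

Let $o=(0,1)$ in the upper half-space, and let $X=\Gamma\backslash G$. The map $X\to M$, $\Gamma g\mapsto\Gamma go$, is proper. Put
$$u_t(z)=z+t,\qquad a_t(z)=e^tz,\qquad U=\{u_t:t\in\mathbb R\}.$$
These act on $X$ on the right. A *minimal set* is a nonempty compact $U$-invariant subset of $X$ in which every $U$-orbit is dense. By Zorn's lemma, the closure of any relatively compact $U$-orbit contains one.

A *limit circle* of $(\Lambda_n)$ is a circle of the form $\lim_k\gamma_k\Lambda_{n_k}$, where $\gamma_k\in\Gamma$ and $n_k\to\infty$. The set $\mathcal L$ of limit circles is $\Gamma$-invariant and closed in the space of circles. Replacing the $\Lambda_n$ by $\Gamma$-translates does not change $\mathcal L$, and passing to a subsequence can only shrink it.

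## 3. The proof on the sphere at infinity

**Theorem 2.** *Let $\Lambda_n$ be limit sets of $K_n$-quasifuchsian closed surface subgroups of $\Gamma$, with $K_n\to1$. If the orbits $\Gamma\Lambda_n$ are pairwise distinct, then every circle is a limit circle.*

**Lemma 3.** *If a closed $\Gamma$-invariant set $\mathcal L$ of circles covers a nonempty open set $W\subset\hat{\mathbb C}$, then it contains every circle.*

*Proof.* The frame flow $a_t$ on $X$ is ergodic [Mo]. Hence, for almost every $g$, the orbit $\Gamma ga_{-t}$ accumulates at every point of $X$ as $t\to+\infty$. Choose such a $g$ with $g(0)\in W$, and a circle $C\in\mathcal L$ through $g(0)$. As $t\to+\infty$, the circles $a_tg^{-1}C$ converge to the tangent line $L$ of $g^{-1}C$ at $0$.

Given $h\in G$, choose $\gamma_j\in\Gamma$ and $t_j\to+\infty$ with $\gamma_jga_{-t_j}\to h$. Then
$$\gamma_jC=(\gamma_jga_{-t_j})(a_{t_j}g^{-1}C)\longrightarrow hL .$$
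So $hL\in\mathcal L$ for every $h\in G$. ∎

**Lemma 4.** *For any asymptotically round sequence, the closed $U$-invariant set*
$$Y=\{\Gamma g: g\hat{\mathbb R}\in\mathcal L\}$$
*contains a minimal set.*

*Proof.* No horoball contains a complete geodesic. So by (H), a geodesic joining two points of $\Lambda_n$ has a $\Gamma$-translate meeting a fixed compact set. The corresponding translates of the $\Lambda_n$ have diameters bounded below, and (Q) gives a circle $C=g\hat{\mathbb R}\in\mathcal L$.

It suffices to find a relatively compact $U$-orbit in $Y$. If the plane spanned by $C$ has relatively compact image in $M$, take $\Gamma gU$.

Otherwise this plane goes arbitrarily far into some cusp. Put the corresponding parabolic point at $\infty$. Then $C$ has translates of arbitrarily large, or infinite, Euclidean radius. Using the lattice of translations, we may assume that they meet a fixed bounded subset of $\mathbb C$. A subsequence converges to a line $g'\hat{\mathbb R}\in\mathcal L$, where $g'$ is a Euclidean motion. The points $g'u_to$ lie on a horizontal horosphere, which has compact image in $M$. Take $\Gamma g'U$. ∎

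Let $\Sigma=\{z:|\operatorname{Im}z|\le1\}\cup\{\infty\}$.

**Lemma 5.** *Let $(\Lambda_n)$ be asymptotically round, with $\Lambda_n\to\hat{\mathbb R}$. Suppose that the identity coset $\Gamma e$ lies in a minimal set $Z$. Then either the limit circles cover a nonempty open set, or $\infty\in\Lambda_n\subset\Sigma$ for all large $n$.*

*Proof.* Suppose first that $\Lambda_n\subset\Sigma$ for all large $n$. If infinitely many $\Lambda_n$ omit $\infty$, then for these $d_n=\max_{z\in\Lambda_n}|z|$ tends to infinity. The curves $\Lambda_n/d_n$ contain points of modulus $1$ and points tending to $0$. By (Q) they subconverge to a circle contained in $[-1,1]$, which is absurd. So the second alternative holds.

We may therefore pass to a subsequence in which no $\Lambda_n$ lies in $\Sigma$. Fix $s\in(0,1)$.

*Finding a horizontal line.* Choose $w_n\in\Lambda_n$ with $w_n\to0$. The set $\Lambda_n\setminus\{\infty\}$ is path connected, so we can follow it from $w_n$ until $|\operatorname{Im}z|$ first equals $s$. This gives an arc
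$$J_n\subset\{|\operatorname{Im}z|\le s\}$$
from $w_n$ to a point $t_n+i\sigma$. Here $t_n$ is real and, along a subsequence, $\sigma=\pm s$ is constant. Since $\Lambda_n\to\hat{\mathbb R}$, we have $|t_n|\to\infty$.

The curves $\Lambda_n-t_n$ contain $i\sigma$ and the points $w_n-t_n\to\infty$. By (Q), a subsequence converges to a circle $L$ through $i\sigma$. For each $r>0$, the arcs $J_n-t_n$ show that $L$ contains a point with $|\operatorname{Re}z|=r$ and $|\operatorname{Im}z|\le s$. Therefore $L=\hat{\mathbb R}+i\sigma$.

*Carrying it back.* The points $\Gamma u_{t_n}$ lie in the compact set $Z$. Along a subsequence, there are therefore $\gamma_n\in\Gamma$ with $\gamma_nu_{t_n}\to g$ and $\Gamma g\in Z$. Then
$$\gamma_n\Lambda_n=(\gamma_nu_{t_n})(\Lambda_n-t_n)\longrightarrow gL,$$
so $gL\in\mathcal L$. By minimality, there are $\delta_j\in\Gamma$ and $r_j\in\mathbb R$ with $\delta_jgu_{r_j}\to e$. Since $U$ preserves $L$,
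$$\delta_j\,gL=(\delta_jgu_{r_j})L\longrightarrow L .$$
Hence $L\in\mathcal L$.

Thus for every $s\in(0,1)$, one of the lines $\hat{\mathbb R}\pm is$ is in $\mathcal L$. The two signs define two closed subsets of $(0,1)$ that cover it, so one of them contains an interval. The corresponding lines cover an open set. ∎

**Lemma 6.** *The limit sets $\Lambda$ of quasifuchsian closed surface subgroups of $\Gamma$ that satisfy $\infty\in\Lambda\subset\Sigma$ all lie in one $\Gamma$-orbit.*

*Proof.* Let $\Lambda$ be the limit set of a quasifuchsian closed surface group $\Delta<\Gamma$. We first note:

$(\ast)$ *For each $c>0$, only finitely many $\Gamma$-translates of $\Lambda$ have diameter at least $c$.*

Indeed, write $\operatorname{hull}\Lambda=\Delta Q$ with $Q$ compact. The hull of such a translate $\gamma\Lambda$ meets a closed ball $Q'$ about $o$ whose radius depends only on $c$. After multiplying $\gamma$ on the right by an element of $\Delta$, we have $\gamma Q\cap Q'\ne\emptyset$. Only finitely many $\gamma\in\Gamma$ satisfy this.

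Now suppose that there is at least one limit set as in the statement. Its hull contains a vertical geodesic and has compact image in $M$. The ray $\{a_to:t\ge0\}$ stays within bounded distance of that geodesic. So there are $t_j\to+\infty$, $\gamma_j\in\Gamma$ and $h\in G$ with $\gamma_ja_{t_j}\to h$. Fix these choices.

Let $\Lambda$ be any limit set as in the statement. The curves $e^{-t_j}\Lambda$ contain $\infty$ and points tending to $0$, and they accumulate only on $\hat{\mathbb R}$. Hence the translates
$$\gamma_j\Lambda=(\gamma_ja_{t_j})(e^{-t_j}\Lambda)$$
have diameters bounded below and accumulate only on $h\hat{\mathbb R}$. By $(\ast)$, one translate occurs infinitely often. It is a Jordan curve contained in $h\hat{\mathbb R}$, so it equals $h\hat{\mathbb R}$. Thus $\Lambda$ lies in the orbit of $h\hat{\mathbb R}$. ∎

*Proof of Theorem 2.* By Lemma 4, some $\Gamma g$ with $g\hat{\mathbb R}\in\mathcal L$ lies in a minimal set. Replacing $\Gamma$ by $g^{-1}\Gamma g$ and $\Lambda_n$ by $g^{-1}\Lambda_n$, we may assume $g=e$. After passing to a subsequence and to translates, $\Lambda_n\to\hat{\mathbb R}$.

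By Lemma 6, at most one $n$ satisfies $\infty\in\Lambda_n\subset\Sigma$. By Lemma 5, the limit circles cover a nonempty open set. By Lemma 3, every circle is a limit circle. ∎

## 4. From circles to tangent planes

**Lemma 7.** *Let $(\Lambda_n)$ be asymptotically round and converge to the boundary of a geodesic plane $P$. Let $D_n\subset\operatorname{hull}\Lambda_n$ be immersed discs spanning $\Lambda_n$, and let $p\in P$. Then, along a subsequence, the $D_n$ have tangent planes converging to $T_pP$.*

*Proof.* Use the Klein model, with $p$ at the origin and $P$ the equatorial disc. Hulls are Euclidean convex hulls in this model, so $D_n$ lies in a slab $|x_3|\le\delta_n$ with $\delta_n\to0$.

Let $\ell$ be the vertical axis. By (Q), along a subsequence $\Lambda_n$ winds once around $\ell$. The spanning disc $D_n$ must therefore meet $\ell$, at a point $y_n$. The slab condition gives $y_n\to p$.

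Fix $q\ne p$ in $\ell\cap\mathbb H^3$. Since $D_n$ is closed in $\mathbb H^3$, it has a point $p_n$ nearest to $q$ in the hyperbolic metric. We have
$$d(q,p_n)\le d(q,y_n)\longrightarrow d(q,p),$$
and every accumulation point of $(p_n)$ lies in $P$. As $p$ is the unique point of $P$ nearest to $q$, it follows that $p_n\to p$. A tangent plane to $D_n$ at $p_n$ is orthogonal to the geodesic $[q,p_n]$. These planes therefore converge to $T_pP$. ∎

*Proof of Theorem 1.* Let $E(\epsilon)$ be the set of $\Gamma$-orbits of limit sets of $(1+\epsilon)$-quasifuchsian minimal surfaces with no tangent plane in $B$. It shrinks as $\epsilon$ decreases.

Suppose $E(\epsilon)$ is infinite for every $\epsilon>0$. Then there are $(1+1/n)$-quasifuchsian minimal surfaces $S_n$ that miss $B$ and whose limit sets lie in distinct orbits. Choose a geodesic plane $P$ and a point $p\in P$ such that $T_pP$ projects into $B$. By Theorem 2, a subsequence of the $S_n$ has lifts whose limit sets converge to $\partial P$. By (S) and Lemma 7, some $S_n$ has a tangent plane in $B$. This is a contradiction.

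So $E(\epsilon)$ is finite for some $\epsilon>0$. A curve that is a $K$-quasicircle for every $K>1$ is a circle, by (Q) applied to a constant sequence. After decreasing $\epsilon$, we may therefore assume that $E(\epsilon)$ consists of finitely many orbits of circles.

By (S), a minimal surface whose limit set is a circle lifts into the plane $P$ spanned by that circle. It is thus totally geodesic and finitely covers $\operatorname{Stab}_\Gamma(P)\backslash P$. There is one such quotient for each element of $E(\epsilon)$. ∎

## 5. Two extensions

### 5.1 Infinite volume

The same argument proves the subgroup statement of [AL, Theorem 1.6], which is deduced there from a theorem of Benoist and Oh.

*If $\Gamma$ is geometrically finite of infinite covolume, then for some $\epsilon>0$ every $(1+\epsilon)$-quasifuchsian closed surface subgroup of $\Gamma$ is Fuchsian.*

Lemmas 5 and 6 hold for every discrete group. Lemma 4 holds, with the same proof, for curves contained in the limit set $\Lambda(\Gamma)$. Indeed, $\Gamma$ acts cocompactly on the part of $\operatorname{hull}\Lambda(\Gamma)$ outside the open horoballs. The stabilizer of a parabolic point $\infty$ acts cocompactly on $\Lambda(\Gamma)\setminus\{\infty\}$ by Euclidean isometries.

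A sequence as in Theorem 2 would therefore have limit circles covering a nonempty open set. This is impossible, because they lie in the nowhere dense set $\Lambda(\Gamma)$. So for small $\epsilon$ there are only finitely many orbits of limit sets. Decreasing $\epsilon$ removes those that are not round. ∎

### 5.2 Surfaces with cusps

The proof in [AL] treats closed surfaces, but the word "closed" does not appear in the statement of their Theorem 1.1. We show that Theorems 1 and 2 also hold when $\Delta$ is a quasiconformal conjugate of any Fuchsian lattice. A quasifuchsian minimal surface then means the quotient of an equivariant minimal disc spanning the limit set.

Section 4 and Lemmas 3–5 are unchanged. Lemma 6 remains true when $\infty$ is not a parabolic point of $\Gamma$. In that case the ray $a_to$ does not eventually stay in a horoball, which supplies $t_j$, $\gamma_j$ and $h$. For $(\ast)$, shrink the horoballs to miss $Q'$, and use that $\Delta$ acts cocompactly on the part of $\operatorname{hull}\Lambda$ outside their interiors.

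Let $(\Lambda_n)$ be as in Theorem 2, with cusps allowed, and suppose that $\mathcal L$ omits some circle.

**(a)** *No circle of $\mathcal L$ spans a plane with relatively compact image in $M$.*

If $g\hat{\mathbb R}$ did, we could choose the minimal set inside $\overline{\Gamma gU}$. The planes corresponding to its points would also have relatively compact image, so their boundaries would contain no parabolic point. The proof of Theorem 2 would then apply.

**(b)** *If $C_k\to C$ in $\mathcal L$ and $\xi\in C$ is parabolic, then for large $k$ the circle $C_k$ equals $C$ or is tangent to it at $\xi$.*

Normalize $C=\hat{\mathbb R}$ and $\xi=\infty$. Then $\overline{\Gamma U}$ is an orbit closure of a linear flow on a torus, so it is minimal. Apply Lemmas 5 and 3 to the sequence $(C_k)$.

**(c)** *The set $\mathcal L$ is discrete.*

Put a parabolic point at $\infty$. The circles of $\mathcal L$ that omit $\infty$ have bounded radii, since otherwise their translates would subconverge to a line, contrary to (b). We can therefore shrink the horoballs so that the plane of a circle $C\in\mathcal L$ meets only horoballs based on $C$.

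If such a plane met at most one horoball, it would contain arbitrarily large discs missing all horoballs. A limit of translates of these discs would contradict (a). So every $C\in\mathcal L$ contains two parabolic points. Distinct circles cannot be tangent at two points, so (b) gives (c).

**(d)** *The contradiction.*

Passing to a subsequence and to translates, assume $\Lambda_n\to C\in\mathcal L$ and $\Lambda_n\ne C$. Let $P$ be the plane of $C$. Let $P_0$ be the complement in $P$ of the open horoballs. It is connected. For $p\in P_0$, let $F_n(p)$ be the Hausdorff distance between $\Lambda_n$ and $C$ in the visual metric from $p$. Fix $p_0\in P_0$, so that $F_n(p_0)\to0$.

We claim that $F_n\ge\pi/2$ somewhere on $P_0$. Let $\rho:\hat{\mathbb C}\to P\cup C$ be the orthogonal projection. If $\rho(\Lambda_n)$ contains a point $p\in P_0$, then $F_n(p)\ge\pi/2$. Otherwise a component of $\Lambda_n\setminus C$ projects into a single open horodisc. The closure of this component meets $C$ in at most one point, so it is all of $\Lambda_n$. The horodisc is convex and omits $p_0$. Thus, seen from $p_0$, the curve $\Lambda_n$ lies in a closed hemisphere centred on $C$, and $F_n(p_0)\ge\pi/2$. This proves the claim.

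For each $\eta\in(0,\pi/2)$ and large $n$, there is therefore $p_n\in P_0$ with $F_n(p_n)=\eta$. Choose $\gamma_n\in\Gamma$ moving $p_n$ into a fixed compact set. By (Q), along a subsequence,
$$\gamma_np_n\to p,\qquad \gamma_nC\to C'\in\mathcal L,\qquad \gamma_n\Lambda_n\to C''\in\mathcal L .$$
Seen from $p$, the circle $C'$ is a great circle and $C''$ is at distance exactly $\eta$ from it. The point $p$ lies in a compact set independent of $\eta$. Letting $\eta\to0$ contradicts the fact that $\mathcal L$ is closed and discrete. ∎

## References

[AL] F. Al Assal and B. Lowe, *Asymptotically geodesic surfaces*, arXiv:2502.17303.

[An] M. Anderson, *Complete minimal varieties in hyperbolic space*, Invent. Math. 69 (1982).

[CMN] D. Calegari, F. C. Marques and A. Neves, *Counting minimal surfaces in negatively curved 3-manifolds*, Duke Math. J. 171 (2022).

[H] X. H. Han, *Nearly geodesic surfaces are filling*, arXiv:2502.01134.

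[HJ] X. H. Han and R. Jiang, *Asymptotically geodesic hypersurfaces and the fundamental groups of hyperbolic manifolds*, arXiv:2603.24869.

[LV] O. Lehto and K. I. Virtanen, *Quasiconformal Mappings in the Plane*, 2nd ed., Springer, 1973.

[Ma] A. Marden, *Hyperbolic Manifolds: An Introduction in 2 and 3 Dimensions*, Cambridge University Press, 2016.

[Mg] G. A. Margulis, *Discrete subgroups and ergodic theory*, in Number Theory, Trace Formulas and Discrete Groups, Academic Press, 1989.

[MMO] C. McMullen, A. Mohammadi and H. Oh, *Geodesic planes in hyperbolic 3-manifolds*, Invent. Math. 209 (2017).

[Mo] C. C. Moore, *Ergodicity of flows on homogeneous spaces*, Amer. J. Math. 88 (1966).

[MS] S. Mozes and N. Shah, *On the space of ergodic invariant measures of unipotent flows*, Ergodic Theory Dynam. Systems 15 (1995).

[R] M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. 63 (1991).

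[Se] A. Seppi, *Minimal discs in hyperbolic space bounded by a quasicircle at infinity*, Comment. Math. Helv. 91 (2016).

[Sh] N. Shah, *Closures of totally geodesic immersions in manifolds of constant negative curvature*, in Group Theory from a Geometrical Viewpoint, World Scientific, 1991.
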